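\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{hyp}[teo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Weak convergence for the stochastic heat equation:\\ optimal conditions on the noise and on the drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the solutions of a quasi-linear heat equation on $[0,1]$, forced by approximations of space-time white noise, converge in law in the uniform norm. Bardina, Jolis and Quer-Sardanyons proved convergence for Lipschitz drifts, assuming bounds of order $m>8$ for the noise tested against all square integrable functions. We show that bounds of order $m>6$ for the integrals of the noise over rectangles suffice, and that $m=6$ does not. In the Orlicz scale, the exact condition is $\int^\infty\Phi(r)^{-1/6}dr<\infty$. Among locally bounded drifts of one-sided linear growth, convergence holds for all such noises if and only if the drift is continuous almost everywhere. For the Kac--Stroock and Donsker kernels we remove this last restriction, and the drift need only be measurable. The Donsker approximations converge if and only if $r^4P(|Z|>r)\to0$, where $Z$ is one of the variables that define them.
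\end{abstract}

\section{Introduction}

White noise is an idealisation. When it stands in for a rapidly oscillating force in a nonlinear equation, one would like to know which properties of the force and of the nonlinearity justify the substitution. We address this question for
\begin{equation}\label{she}
\partial_tU-\partial_x^2U=b(U)+\dot W\qquad\text{on }D=[0,T]\times[0,1],
\end{equation}
where $W$ is a Brownian sheet, and for its approximations
\begin{equation}\label{shen}
\partial_tU_n-\partial_x^2U_n=b(U_n)+\theta_n .
\end{equation}
The $\theta_n$ are measurable processes with paths in $L^2(D)$. Both equations carry Dirichlet boundary conditions and a continuous initial condition $u_0$. We assume $u_0(0)=u_0(1)=0$, which is necessary for solutions to lie in $\C=\C(D)$. Let $G$ be the Green function and, for $z=(t,x)$, put
\[
H_z(s,y)=G_{t-s}(x,y)\one_{\{s<t\}},\qquad \G f(z)=\int_DH_zf,\qquad I(z)=\int_0^1G_t(x,y)u_0(y)\,dy .
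\]
With $X(z)=\int_DH_z\,dW$ and $X_n=\G\theta_n$, the mild forms of the two equations are
\[
U=I+X+\G b(U),\qquad U_n=I+X_n+\G b(U_n).
\]

Bardina, Jolis and Quer-Sardanyons \cite[Theorem 1.4]{BJQ} proved that $U_n\to U$ in law in $\C$ when $b$ is Lipschitz and the noise satisfies three conditions. The first is Hypothesis \ref{h1} below. The second is a bound $E(\int f\theta_n)^2\le C\|f\|_q^2$ for some $q\in[2,3)$. The third is a bound $E|\int_Rf\theta_n|^m\le C\|f\one_R\|_2^m$ for some $m>8$, all $f\in L^2(D)$ and all rectangles $R$ as in Hypothesis \ref{h2}. We drop the second condition and use the third only for $f=1$.

\begin{hyp}\label{h1}
The fields $\zeta_n(t,x)=\int_0^t\int_0^x\theta_n$ converge to $W$ in the sense of finite dimensional distributions.
\end{hyp}

Let $\Phi$ be a Young function, that is, a convex increasing bijection of $[0,\infty)$, and let $\|Y\|_\Phi=\inf\{c>0:E\Phi(|Y|/c)\le1\}$.

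\begin{hyp}\label{h2}
There is $C$ such that $\sup_n\|\int_R\theta_n\|_\Phi\le C|R|^{1/2}$ for every rectangle $R=[s,s']\times[y,y']\subset D$ with $0<s<s'<2s$ and $0<y<y'<2y$.
\end{hyp}

\begin{hyp}\label{hb}
The drift $b$ is Borel and locally bounded, and for some $L\ge0$ it satisfies $rb(r)\le Lr^2$ whenever $|r|>1$.
\end{hyp}

For such drifts, \eqref{she} has a unique mild solution $U$ (Proposition \ref{pbp}). Equation \eqref{shen} is pathwise a deterministic equation with a possibly discontinuous right-hand side, so it may have several mild solutions or none. We therefore allow a wider class of solutions, in the spirit of Filippov. Let $b_*\le b\le b^*$ be the lower and upper semicontinuous envelopes of $b$.

\begin{defi}\label{sol}
A random element $U_n$ of $\C$ is a \emph{solution} of \eqref{shen} if almost surely $U_n=I+X_n+\G\beta_n$ for a measurable function $\beta_n$ such that
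\[
b_*(U_n)\le\beta_n\le b^*(U_n)\ \text{ a.e. on }D,\qquad \beta_n=b(U_n)\ \text{ a.e. on }\{\partial_xU_n\neq0\}.
\]
\end{defi}

Every mild solution is a solution, and the two notions agree when $b$ is continuous. Solutions always exist (Lemma \ref{exist}). Our convergence results hold for every choice of solutions, adapted or not.

\begin{teo}\label{main}
Assume Hypotheses \ref{h1}, \ref{h2} and \ref{hb}. Suppose that
\begin{equation}\label{test}
\int_1^\infty\Phi(r)^{-1/6}\,dr<\infty
\end{equation}
and that $b$ is continuous Lebesgue-almost everywhere. Then any solutions $U_n$ of \eqref{shen} converge in law in $\C$ to $U$.
\end{teo}

Thus moments of any order $m>6$ suffice, and so does $\Phi(r)=r^6\log^\gamma(e+r)$ with $\gamma>6$. Neither \eqref{test} nor the continuity assumption can be weakened, even if the noise is controlled against all test functions.

\begin{teo}\label{sharp}
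Assume Hypothesis \ref{hb}.
\begin{itemize}
\item[(a)] Suppose that $\Phi$ has at most polynomial growth, that $\Phi(r)/r^2$ is nondecreasing, and that \eqref{test} fails (for instance $\Phi(r)=r^6$). Then there are $\theta_n$ satisfying Hypothesis \ref{h1} and $\|\int f\theta_n\|_\Phi\le C\|f\|_2$ for all $f\in L^2(D)$, such that any solutions obey $\|U_n\|_\infty\to\infty$ in probability.
\item[(b)] Suppose that the discontinuity set of $b$ has positive measure. Then there are $\theta_n$ satisfying Hypothesis \ref{h1} and $E|\int f\theta_n|^m\le C_m\|f\|_2^m$ for all $m\geq 1$ and $f\in L^2(D)$, and mild solutions $U_n$ of \eqref{shen}, which converge in law in $\C$ to a limit whose law is not that of $U$.
\end{itemize}
\end{teo}

Two families of noises are treated in \cite{BJQ}.
\begin{enumerate}
\item The \emph{Kac--Stroock kernels} are $\theta_n(t,x)=n\sqrt{tx}\,(-1)^{N_n(t,x)}$. Here $N_n(t,x)$ counts the points in $[0,t]\times[0,x]$ of a planar Poisson process of intensity $n$.
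\item The \emph{Donsker kernels} equal $nZ_k$ on the cell $Q_k=[\frac{k^1-1}n,\frac{k^1}n)\times[\frac{k^2-1}n,\frac{k^2}n)$, $k\in\mathbb N^2$. The $Z_k$ are independent copies of a variable $Z$ with $EZ=0$ and $EZ^2=1$. In \cite{BJQ} it is assumed that $EZ^{10}<\infty$.
\end{enumerate}
For these noises the obstruction in Theorem \ref{sharp}(b) disappears. The drift may even vary with $n$ and converge only weakly, at any speed.

\begin{teo}\label{examples}
Let $b$ and $b_n$ satisfy Hypothesis \ref{hb} with the same $L$. Suppose that the $b_n$ are locally bounded uniformly in $n$, and that $b_n\to b$ in the sense of distributions; the choice $b_n=b$ is allowed. Let $U_n$ be any solution of \eqref{shen} with drift $b_n$.
\begin{itemize}
\item[(a)] For the Kac--Stroock kernels, $U_n\to U$ in law in $\C$.
\item[(b)] For the Donsker kernels, $U_n\to U$ in law in $\C$ if and only if
\begin{equation}\label{tail}
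\lim_{r\to\infty}r^4P(|Z|>r)=0 .
\end{equation}
\end{itemize}
\end{teo}

Uniform local boundedness cannot be replaced by bounds in $L^p$, $p<\infty$; see Remark \ref{unb}.

Let us place these results among earlier ones. The problem was studied by Manthey \cite{Man}, who obtained convergence in $\C$ for Gaussian approximations. The theorem of \cite{BJQ} was applied to kernels built from a L\'evy sheet in \cite{BMQ}. Bardina and Boukfal \cite{BB} extended its linear part to general integral kernels in any dimension. Their criterion tests the noise against all functions in a Lebesgue space, and for $H_z$ it again requires $m>8$. Gaussian noises with varying covariance are considered in \cite{JOQ}. Equations of the type \eqref{she} with measurable drift were solved by Gy\"ongy and Pardoux \cite{GP}. For ordinary stochastic equations with singular drift, the Wong--Zakai theorems of \cite{LRS,GL} smooth the drift together with the noise. Condition \eqref{tail} resembles the criterion of Ra\v ckauskas and Suquet \cite{RS} for Donsker's theorem in H\"older spaces.

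The proofs use several known ideas. The exponent $6$ is the one suggested by Kolmogorov's criterion in the parabolic metric, and \eqref{test} is the corresponding entropy condition of Dudley--Pisier type \cite[Chapter 11]{LT}. To identify the limit we need path-by-path uniqueness, in the sense of Davie \cite{Dav}. Butkovsky and Mytnik \cite{BM} proved it for the heat equation on the line with bounded drift. We give a short proof on the interval, using the classical remark that two ordered solutions with the same law coincide. We estimate occupation measures by Fourier analysis, as in \cite{Ber}, after freezing the regular part of the solution on short intervals, as in \cite{FP,CG,BM}. The main difficulty in Theorem \ref{examples} is that the $U_n$ are differentiable in space and lose their roughness at small scales. We show that their occupation measures are nevertheless close to their mollifications in total variation. Above the scale $n^{-2/7}$ this comes from randomness, and below it from the steepness of $U_n$.

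Section \ref{prel} contains deterministic preliminaries. In Section \ref{general} we prove Theorem \ref{main} and a criterion for measurable drifts. The criterion is verified for the Kac--Stroock kernels in Section \ref{kac} and for the Donsker kernels in Section \ref{donsker}. The Appendix contains the proof of Theorem \ref{sharp}.

\section{Preliminaries}\label{prel}

The constants $c,C>0$ do not depend on $n$. An \emph{interior rectangle} is a closed rectangle in $(0,T)\times(0,1)$. We write $\LL=\partial_t-\partial_x^2$ and $d(z,z')=|t-t'|^{1/2}+|x-x'|$. We fix a smooth even probability density $\phi$ supported in $[-1,1]$, and set $\phi_\delta=\delta^{-1}\phi(\cdot/\delta)$.

With $p(t,x)=(4\pi t)^{-1/2}e^{-x^2/4t}\one_{\{t>0\}}$, we have
\begin{equation}\label{images}
0\le G_t(x,y)=\sum_{k\in\mathbb Z}\big[p(t,x-y+2k)-p(t,x+y+2k)\big].
\end{equation}
Since $|x\pm y+2k|\ge|x-y|$ on $[0,1]^2$, this gives the usual bounds
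\begin{equation}\label{gauss}
|\partial_t^i\partial_x^lG_t(x,y)|\le Ct^{-(1+2i+l)/2}e^{-c(x-y)^2/t},\qquad \|H_z-H_{z'}\|_2^2\le Cd(z,z').
\end{equation}
The map $\G:L^2(D)\to\C$ is continuous and injective. The function $v=\G f$ is the unique solution of $\LL v=f$ that vanishes on the parabolic boundary and has $\partial_tv,\partial_x^2v\in L^2(D)$.

Let $\V_K$ be the set of $v\in\C$ such that $v(0,\cdot)=0$ and
\[
|v(t,x)-v(t',x')|\le K\big(|t-t'|^{3/4}+|x-x'|\big).
\]
It is compact, convex, and stable under maxima and minima. By \eqref{gauss}, $\G\beta\in\V_K$ with $K=C\|\beta\|_\infty$. If $\beta_k\to\beta$ weakly-$*$ in $L^\infty(D)$, then $\G\beta_k\to\G\beta$ uniformly and $\partial_x\G\beta_k\to\partial_x\G\beta$ boundedly and pointwise. The function $I$ is smooth on interior rectangles.

\begin{lema}\label{apriori}
Let $Y\in\C$, $\beta\in L^\infty(D)$ and $u=I+Y+\G\beta$. If $u\beta\le Lu^2$ a.e. on $\{|u|\ge2\}$, then $\|u\|_\infty\le C(1+\|Y\|_\infty)$, where $C$ depends only on $L$, $T$ and $u_0$.
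\end{lema}

\begin{proof}
Put $v=\G\beta$, $A=2+\|I+Y\|_\infty$ and $w=(v-Ae^{2Lt})^+$. On $\{w>0\}$ we have $2\le u\le2v$, hence $\LL(v-Ae^{2Lt})\le2Lw$. Multiplying by $w$ and integrating in space gives $\frac d{dt}\|w\|_2^2\le4L\|w\|_2^2$, so $w=0$. The lower bound is symmetric.
\end{proof}

\begin{lema}\label{exist}
Under Hypothesis \ref{hb}, Equation \eqref{shen} has a solution that is a measurable function of $\theta_n$.
\end{lema}

\begin{proof}
Let $b^k=b*\phi_{1/k}$, $k\ge2$. By truncation and Lemma \ref{apriori}, the equation $u^k=I+X_n+\G b^k(u^k)$ has a unique solution, and for each realisation the sequence $(u^k)$ is relatively compact in $\C$. The distance from a fixed $w\in\C$ to the set of its cluster points is the random variable $\liminf_k\|w-u^k\|_\infty$. The Kuratowski--Ryll-Nardzewski theorem therefore provides a measurable choice of cluster point $u$.

Fix a realisation and a subsequence along which $u^k\to u$ and $b^k(u^k)\to\beta$ weakly-$*$. Then $u=I+X_n+\G\beta$, and Fatou's lemma gives $b_*(u)\le\beta\le b^*(u)$. Moreover $\partial_xu^k\to\partial_xu$ in $L^2_{\rm loc}$. Let $B^k$ and $B$ be the primitives of $b^k$ and $b$ that vanish at $0$. Passing to the limit in $b^k(u^k)\partial_xu^k=\partial_xB^k(u^k)$ gives $\beta\,\partial_xu=\partial_xB(u)=b(u)\,\partial_xu$.
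\end{proof}

\section{Proof of the general result}\label{general}

We begin with the linear equation.

\begin{prop}\label{linear}
Under Hypothesis \ref{h2},
\begin{equation}\label{incr}
\|X_n(t,x)-X_n(s,x)\|_\Phi\le C|t-s|^{1/4}.
\end{equation}
If Hypothesis \ref{h1} also holds, then $X_n\to X$ in the sense of finite dimensional distributions. If in addition \eqref{test} holds, then $X_n\to X$ in law in $\C$.
\end{prop}

\begin{proof}
Cut an interval $[s,s']\subset[0,\infty)$ at the points $(2/3)^is'$. The square roots of the lengths of the pieces sum to at most $C\sqrt{s'-s}$. Doing this in both variables extends Hypothesis \ref{h2} to all rectangles $R=A\times B\subset D$. If $f$ is smooth on $R$, the fundamental theorem of calculus in each variable writes $f\one_R$ as a superposition of indicators of subrectangles. Hence
\begin{equation}\label{smooth}
\Big\|\int_Rf\theta_n\Big\|_\Phi\le C|R|^{1/2}\max_{i,l\in\{0,1\}}|A|^i|B|^l\sup_R|\partial_s^i\partial_y^lf| .
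\end{equation}

Let $\chi$ be smooth, supported in $(-1,1)^2$ and equal to $1$ near the origin, and put $\chi_j(t,x)=\chi(4^jt,2^jx)$. Decompose $p=\sum_{j\ge0}p_j$, where $p_0=p(1-\chi_1)$ and $p_j=p(\chi_j-\chi_{j+1})$ for $j\geq1$. Through \eqref{images} this gives decompositions $H_z=\sum_jH_z^j$ and $X_n=\sum_jX_n^j$. The kernel $H^j_z(s,y)$ is smooth in all its variables. For $j\ge1$ it vanishes unless $|s-t|\le4^{-j}$ and $|y-x|\le2^{-j}$. A derivative of order $i$ in the time variables and $l$ in the space variables is $O(2^{j(1+2i+l)})$. By \eqref{smooth},
\begin{equation}\label{piece}
\|\partial_t^i\partial_x^lX_n^j(z)\|_\Phi\le C_{i,l}\,2^{j(2i+l-1/2)} .
\end{equation}
The left side of \eqref{incr} is therefore at most $C\sum_j2^{-j/2}\min(1,4^j|t-s|)$, which proves \eqref{incr}.

Each $X_n^j(z)$ is the integral of $\zeta_n$ against a finite signed measure on $D$. Since $E|\zeta_n(z)-\zeta_n(z')|\le C|z-z'|^{1/2}$, Riemann sums approximate this integral in $L^1(\Omega)$, uniformly in $n$. Hypothesis \ref{h1} then shows that any finite family of the $X_n^j(z)$ converges in law to the corresponding family of the $\int H_z^j\,dW$. The sums over $j>J$ are $O(2^{-J/2})$ in $L^1(\Omega)$, both for $\theta_n$ and for $W$. This gives the finite dimensional convergence.

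Finally, partition $D$ into $O(8^j)$ rectangles $Q$ with sides of order $4^{-j}$ and $2^{-j}$. For smooth $f$,
\[
\sup_Q|f|\le C\sum_{i,l\in\{0,1\}}2^{-j(2i+l)}\frac1{|Q|}\int_Q|\partial_t^i\partial_x^lf| .
\]
By \eqref{piece}, $\|\sup_Q|X_n^j|\|_\Phi\le C2^{-j/2}$. Jensen's inequality gives $E\max_{i\le N}|Y_i|\le\Phi^{-1}(N)\max_i\|Y_i\|_\Phi$, so
\[
E\|X_n^j\|_\infty\le C2^{-j/2}\Phi^{-1}(8^j).
\]
The same argument bounds $E\|\nabla X_n^j\|_\infty$ uniformly in $n$, so $(X_n^j)_n$ is tight for each $j$. Up to constant factors,
\begin{equation}\label{series}
\sum_{j\geq0}2^{-j/2}\Phi^{-1}(8^j)\asymp\int_1^\infty\Phi^{-1}(v)v^{-7/6}dv=6\int_0^\infty\min\big(1,\Phi(r)^{-1/6}\big)dr .
\end{equation}
Under \eqref{test}, the series $\sum_jX_n^j$ thus converges in $L^1(\Omega;\C)$ uniformly in $n$, and $(X_n)$ is tight.
\end{proof}

We next study occupation measures. Fix an interior rectangle $R$ and $K>0$. For $Y\in\C$ and $v\in\V_K$, let $\mu_{Y,v}$ be the image of Lebesgue measure on $R$ under $I+Y+v$. Let $\|\mu\|=\sup_{|g|\le1}|\int g\,d\mu|$ be the total variation norm, and define
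\[
\omega(Y,\delta)=\omega_{R,K}(Y,\delta)=\sup_{v\in\V_K}\|\mu_{Y,v}-\mu_{Y,v}*\phi_\delta\| .
\]
Continuous $g$ suffice in the definition of the norm, so $\omega$ is lower semicontinuous in $Y$. Because of the supremum over $v$, bounds on $\omega$ apply to perturbations that depend arbitrarily on the noise. Put $\psi_\delta=\phi_\delta-\phi_{2\delta}$. Below, constants may depend on $R$ and $K$.

\begin{lema}\label{meso}
Let $n\in[1,\infty]$ and let $Y$ be a random element of $\C$. Suppose that, for $(t,x)\in R$, $0<\tau\le\tau_R$ and $\xi\ne0$, the increment $\Delta=Y(t,x)-Y(t-\tau,x)$ satisfies
\begin{equation}\label{mesohyp}
E\Delta^2\le C\tau^{1/2},\qquad |Ee^{i\xi\Delta}|\le C\Big(\frac1{\xi^2\sqrt\tau}+\frac1{\sqrt{n\tau}}+\frac{\xi^2}n\Big).
\end{equation}
Then there are $C'$ and $\delta_R>0$, independent of $n$, such that
\[
E\sup_{v\in\V_K}\|\mu_{Y,v}*\psi_\delta\|\le C'\delta^{1/24}\qquad\text{for }n^{-2/7}\le\delta\le\delta_R .
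\]
\end{lema}

\begin{proof}
Split the time side of $R$ into intervals $A$ of equal length $\ep\in[\delta^2/2,\delta^2]$, with left endpoints $t_A$. Put
\[
F_{A,x}(a)=\int_A\psi_\delta\big(a-Y(t,x)+Y(t_A,x)\big)\,dt .
\]
On $A\times\{x\}$, replace $I+v$ by its value at $(t_A,x)$. This moves its values by at most $C\ep^{3/4}$, and $\|\psi_\delta'\|_1\le C/\delta$. Since the $L^1$ norm is translation invariant,
\[
\sup_v\|\mu_{Y,v}*\psi_\delta\|\le C\delta^{1/2}+\int\sum_A\|F_{A,x}\|_1\,dx ,
\]
where $x$ runs over the space side of $R$. We have $\hat\psi_1(0)=0$ and $1/n\le\delta^{7/2}$. Plancherel's identity and \eqref{mesohyp} give
\begin{align*}
E\|F_{A,x}\|_2^2&=\frac1{2\pi}\int|\hat\psi_1(\delta\xi)|^2\int_A\int_AEe^{i\xi(Y(t,x)-Y(s,x))}\,ds\,dt\,d\xi\\
&\le C\ep^2\Big(\frac\delta{\sqrt\ep}+\frac1{\delta\sqrt{n\ep}}+\frac1{n\delta^3}\Big)\le C\ep^2\delta^{-1/4}.
\end{align*}
By the Cauchy--Schwarz inequality, the region $|a|\le3\delta^{1/3}$ contributes at most $C\ep\delta^{1/6-1/8}=C\ep\delta^{1/24}$ to $E\|F_{A,x}\|_1$. Outside this region only the times with $|Y(t,x)-Y(t_A,x)|\ge\delta^{1/3}$ matter. By Chebyshev's inequality they contribute at most $C\ep\cdot\ep^{1/2}\delta^{-2/3}\le C\ep\delta^{1/3}$. It remains to sum over $A$.
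\end{proof}

On $R$, the time increments of $X$ are Gaussian with variance of exact order $\tau^{1/2}$. So the lemma applies to $X$ with $n=\infty$, and summing over dyadic $\delta$ gives
\begin{equation}\label{omegaX}
E\,\omega(X,2^{-j})\le C2^{-j/24}.
\end{equation}
Let $\Gamma$ be the Borel set of those $Y\in\C$ for which $\omega_{R,K}(Y,2^{-j})\to0$ for all rational $R$ and $K$. Then $P(X\in\Gamma)=1$. For $Y\in\Gamma$, all the measures $\mu_{Y,v}$ are absolutely continuous.

\begin{prop}\label{pbp}
Assume Hypothesis \ref{hb}. For almost every path of $X$, the equation $u=I+X+\G b(u)$ has exactly one solution in $\C$. This solution $U$ is a Borel function of $X$, and it is adapted. If $b$ is bounded, the law of $U$ is equivalent to that of $I+X$.
\end{prop}

\begin{proof}
By Lemma \ref{apriori}, the drifts $b$ and $b\one_{[-N,N]}$ give the same solutions once $N\ge C(1+\|X\|_\infty)$. So we may suppose that $b$ is bounded. Fix $Y\in\Gamma$, and choose $K$ so that $\Lambda v=\G b(I+Y+v)$ belongs to $\V_K$ for every $v$. If $v_k\to v$ in $\V_K$, then comparison with the continuous function $b*\phi_\delta$ gives
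\[
\limsup_k\Big|\int_Rb(I+Y+v_k)-b(I+Y+v)\Big|\le2\sup|b|\;\omega(Y,\delta).
\]
Hence $b(I+Y+v_k)\to b(I+Y+v)$ weakly-$*$, and $\Lambda$ is continuous on $\V_K$. By Schauder's theorem, its set $\mathcal F$ of fixed points is nonempty and compact.

We claim that any $v_1,v_2\in\mathcal F$ have an upper bound in $\mathcal F$. Schauder's theorem gives $v_3=\Lambda(v_1\vee v_2\vee v_3)$. Put $d_i=v_i-v_3$ for $i=1,2,3$, and $m=\max_id_i$. Each $\LL d_i$ is bounded and vanishes a.e. on $\{d_i=m\}$. The function $m_\ep=\ep\log\sum_ie^{d_i/\ep}$ equals $\ep\log3$ on the parabolic boundary. By convexity,
\[
\LL m_\ep\le g_\ep:=\sum_ie^{(d_i-m_\ep)/\ep}\LL d_i ,
\]
and $g_\ep\to0$ boundedly and a.e. as $\ep\to0$. Thus $m\le m_\ep\le\ep\log3+\G g_\ep\to0$. It follows that $v_3\ge v_1\vee v_2$ and $v_3\in\mathcal F$, as claimed. By compactness, $\mathcal F$ has a largest element $\overline v$. Likewise it has a smallest element $\underline v$.

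Let $D_t=[0,t]\times[0,1]$. If $v\in\V_K$ satisfies $v=\Lambda v$ on $D_t$, then $\Lambda$ preserves the compact convex set $\{v'\in\V_K:v'=v\text{ on }D_t\}$. So $v$ agrees on $D_t$ with an element of $\mathcal F$. Consequently
\[
\overline v(t,x)=\lim_{k\to\infty}\sup_v\Big(v(t,x)-k\sup_{D_t}|v-\Lambda v|\Big),
\]
where $v$ may be restricted to a countable dense subset of $\V_K$. The right side is a Borel function of $Y|_{D_t}$. A similar formula holds for $\underline v$.

Taking $Y=X$, we obtain two adapted mild solutions $I+X+\underline v\le I+X+\overline v$ of \eqref{she}. By Girsanov's theorem, all adapted mild solutions with the bounded drift $b$ have the same law, which is equivalent to that of $I+X$. The two ordered solutions therefore coincide almost surely.
\end{proof}

The following condition on the noise will take the place of continuity of the drift.

\begin{hyp}\label{hn}
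The $\theta_n$ have bounded paths and satisfy Hypothesis \ref{h2} with $\Phi(r)=r^2$. Moreover:
\begin{itemize}
\item[(i)] $E\big(\int_0^1g(y)\theta_n(s,y)dy\big)^2\le Cn\|g\|_2^2$ for all $s\in[0,T]$ and $g\in L^2([0,1])$.
\item[(ii)] For each interior rectangle $R$ there are $C,\tau_R>0$ such that, for $(t,x)\in R$, $0<\tau\le\tau_R$ and $\xi\ne0$, both $Y=\tau^{-1/4}(X_n(t,x)-X_n(t-\tau,x))$ and $Y=\tau^{1/4}\partial_xX_n(t,x)$ satisfy
\begin{equation}\label{cf}
|Ee^{i\xi Y}|\le C\Big(\frac1{\xi^2}+\frac1{n\tau}+\frac{\xi^2}{n\sqrt\tau}\Big).
\end{equation}
\end{itemize}
\end{hyp}

\begin{prop}\label{occ}
Assume Hypothesis \ref{hn} and put $\kappa=1/200$. For all $R$ and $K$,
\begin{equation}\label{occ1}
\pi_n:=\sup_{z\in R}P\big(|\partial_xX_n(z)|\le n^{1/4-\kappa}\big)\to0,\qquad
\limsup_nE\,\omega(X_n,2^{-j})\le C2^{-j/24}.
\end{equation}
\end{prop}

\begin{proof}
Esseen's inequality states that $P(|Y|\le1/\Xi)\le C\Xi^{-1}\int_{-\Xi}^\Xi|Ee^{i\xi Y}|d\xi$. Apply it to $Y=\tau^{1/4}\partial_xX_n(z)$, with $\tau=n^{2\kappa-1}$ and $\Xi=n^{\kappa/2}$. By \eqref{cf}, $\pi_n\le Cn^{-\kappa/2}$.

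Next, (i), Minkowski's inequality and \eqref{gauss} give
\begin{equation}\label{slope}
\|\partial_xX_n(t,x)-\partial_xX_n(t,x')\|_{L^2(\Omega)}\le C\sqrt n\int_0^Tr^{-3/4}\min\Big(1,\frac{|x-x'|}{\sqrt r}\Big)dr\le C\sqrt{n|x-x'|}.
\end{equation}
Let $\delta_n$ be the power of $2$ in $[n^{-2/7},2n^{-2/7})$. Split the space side of $R$ into intervals $B$ of equal length $h\asymp n^{-1/2-3\kappa}$. Fix $t$ and $B$, and let $a$ be the value of $\partial_xX_n(t,\cdot)$ at the left end of $B$. For $v\in\V_K$, the function $w=(I+X_n+v)(t,\cdot)$ is Lipschitz on $B$. Let $g$ be continuous with $|g|\le1$, and put $\tilde g=g-g*\phi_{\delta_n}$. Then $|\tilde g|\le2$, and the integral of $\tilde g$ over any interval has modulus at most $2\delta_n$. Writing $a=w'-(w'-a)$ and changing variables, we get
\[
\Big|a\int_B\tilde g(w)\,dx\Big|\le2\delta_n+Ch+2\int_B|\partial_xX_n(t,x)-a|\,dx .
\]
The right side depends neither on $g$ nor on $v$. We use this bound when $|a|>n^{1/4-\kappa}$, and the bound $|\int_B\tilde g(w)|\le2h$ otherwise. Summing over $B$, integrating in $t$ and applying \eqref{slope} gives
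\[
E\,\omega(X_n,\delta_n)\le C\pi_n+Cn^{\kappa-1/4}\Big(\frac{\delta_n}h+1+\sqrt{nh}\Big)\le C\big(\pi_n+n^{4\kappa-1/28}+n^{-\kappa/2}\big)\to0 .
\]
Finally, \eqref{incr} and \eqref{cf} imply \eqref{mesohyp} for $X_n$, because $\min(1,1/(n\tau))\le(n\tau)^{-1/2}$. Summing the bound of Lemma \ref{meso} over the dyadic $\delta\in[\delta_n,2^{-j})$ completes the proof.
\end{proof}

We can now pass from the linear to the quasi-linear equation. Theorem \ref{main} follows from Proposition \ref{linear} and case (a) of the next result.

\begin{teo}\label{nonlinear}
Suppose that $X_n\to X$ in law in $\C$. Let $b$ and $b_n$ be as in Theorem \ref{examples}, and let $U_n$ be any solution of \eqref{shen} with drift $b_n$. Then $U_n\to U$ in law in $\C$ in each of the following cases:
\begin{itemize}
\item[(a)] $b_n=b$ and $b$ is continuous almost everywhere;
\item[(b)] Hypothesis \ref{hn} holds.
\end{itemize}
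\end{teo}

\begin{proof}
By Lemma \ref{apriori}, the variables $\|U_n\|_\infty$ and $\|\beta_n\|_\infty$ are tight. Since the sets $\V_K$ are compact, $(X_n,U_n)$ is tight in $\C^2$. Take a subsequence that converges in law. By Skorokhod's theorem we may suppose that it converges almost surely to a pair $(X,\tilde U)$. The conditions of Definition \ref{sol} survive this change of probability space. Indeed, $\G$ has a Borel inverse on its Borel range, so $\theta_n$ and $\beta_n$ are Borel functions of $(X_n,U_n)$.

Almost surely, $(\beta_n)$ is bounded in $L^\infty(D)$ and $\G\beta_n$ converges. Hence $\beta_n\to\beta$ weakly-$*$, with $\tilde U=I+X+\G\beta$. By Proposition \ref{pbp}, it suffices to show that $\beta=b(\tilde U)$ a.e.

In case (a), Fatou's lemma gives $b_*(\tilde U)\le\beta\le b^*(\tilde U)$. Since $X\in\Gamma$, the set of $z$ for which $\tilde U(z)$ is a discontinuity point of $b$ has measure zero. So $\beta=b(\tilde U)$ a.e.

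In case (b), consider the event $\{\sup_n\|U_n\|_\infty\le N\}$. Let $M$ bound $|b|$ and all $|b_n|$ on $[-N-1,N+1]$. On this event, $\G\beta_n$ and $\G\beta$ lie in $\V_K$ with $K=CM$. For $\delta\le1$,
\begin{align*}
\Big|\int_R\big(\beta_n-b(\tilde U)\big)\Big|\le{}&2M\big|R\cap\{\partial_xU_n=0\}\big|+M\omega(X_n,\delta)+M\omega(X,\delta)\\
&+\int_R\big|b_n*\phi_\delta(U_n)-b*\phi_\delta(\tilde U)\big| .
\end{align*}
The last term tends to zero boundedly, because $b_n*\phi_\delta\to b*\phi_\delta$ locally uniformly. At points of $R$ where $\partial_xU_n=0$ we have $|\partial_xX_n|\le K+\sup_R|\partial_xI|$. So the first term tends to zero in mean, by \eqref{occ1}. Take expectations on the event, let $n\to\infty$, and then let $\delta=2^{-j}\to0$, using \eqref{omegaX} and \eqref{occ1}. We obtain $\int_R(\beta-b(\tilde U))=0$ almost surely on the event. This holds for all $N$ and all rational $R$, which proves the claim.
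\end{proof}

To verify \eqref{cf} we shall need only one property of the two variables in Hypothesis \ref{hn}(ii). Each has the form
\begin{equation}\label{form}
Y=\tau^{-3/4}\int_Df\theta_n,\qquad f=\sqrt\tau\,(H_{(t,x)}-H_{(t-\tau,x)})\quad\text{or}\quad f=\tau\,\partial_xH_{(t,x)},
\end{equation}
with $f\in L^1(D)$. By \eqref{images}, as $\tau\to0$,
\begin{equation}\label{profile}
f(t-\tau r,x+\sqrt\tau\,\eta)\to F(r,\eta)\quad\text{uniformly in }(t,x)\in R,\ (r,\eta)\in[\tfrac12,1]\times[1,2],
\end{equation}
where $F(r,\eta)$ is $p(r,\eta)$ or $\frac\eta{2r}p(r,\eta)$. In both cases $F$ is continuous and positive. The numbers $F_{kl}=F(k/2,l)$, $k,l\in\{1,2\}$, satisfy $F_{11}F_{22}=e^{3/4}F_{12}F_{21}$, so they form an invertible matrix.

\section{Convergence in law for the Kac--Stroock kernels}\label{kac}

For these kernels, Hypothesis \ref{h1} is proved in \cite{BJ}. Hypothesis \ref{h2} with $\Phi(r)=r^m$, for any even $m$, is the case $f=1$ of \cite[Proposition 4.4]{BJQ}. Thus $X_n\to X$ in law in $\C$. By Theorem \ref{nonlinear}, the next result implies Theorem \ref{examples}(a).

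\begin{prop}\label{ks}
The Kac--Stroock kernels satisfy Hypothesis \ref{hn}.
\end{prop}

Its proof uses a one-parameter estimate. In this section a \emph{cell} is an interval $((j-1)/n,j/n)\subset[0,1]$.

\begin{lema}\label{telegraph}
Let $a>0$ and $\sigma(y)=(-1)^{\Pi(y)}$, where $\Pi$ is a Poisson process with rate in $[an,Tn]$. Let $h\in L^1([0,1])$ be real. Suppose that, on each of $m$ cells, $h$ has constant sign and $0<\lambda\le|h|\le n$. Then $|Ee^{i\int h\sigma}|\le\exp(-cm\lambda^2/n^2)$, where $c$ depends only on $a$ and $T$.
\end{lema}

\begin{proof}
Given the numbers of jumps in all cells, the contributions of the cells to $\int h\sigma$ are independent. Suppose that one of the $m$ cells contains exactly one jump. The squared modulus of the conditional characteristic function of its contribution is then $E\cos(2\int_{V'}^Vh)$, with $V,V'$ independent and uniform on the cell. Since $2\lambda|V-V'|\le|2\int_{V'}^Vh|\le2$, this is at most $1-c\lambda^2/n^2$. The $m$ cells contain exactly one jump independently, each with probability bounded below. Taking expectations gives the result.
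\end{proof}

\begin{proof}[Proof of Proposition \ref{ks}]
Condition (i) follows from Young's inequality:
\[
E\Big(\int_0^1g(y)\theta_n(s,y)dy\Big)^2\le n^2s\iint|g(y)g(y')|e^{-2ns|y-y'|}dy\,dy'\le n\|g\|_2^2 .
\]
To prove \eqref{cf}, fix $a>0$ with $R\subset[2a,T]\times[a,1-a]$. We take $\tau_R\le a$ small. We may suppose that $n\tau$ is large, since otherwise the bound is trivial. Write $g(s,y)=\sqrt{sy}\,f(s,y)$, with $f$ as in \eqref{form}.

\smallskip
\emph{Step 1: choice of intervals.} Since $(F_{kl})$ is invertible, there is $c_0>0$ such that
\begin{equation}\label{rank}
\max_{l=1,2}|\alpha_1F_{1l}-\alpha_2F_{2l}|\ge2c_0(\alpha_1+\alpha_2)\qquad\text{for }\alpha_1,\alpha_2\ge0 .
\end{equation}
By \eqref{profile}, there are disjoint intervals $A_1,A_2\subset(t-\tau,t-\tau/2]$ of length $c_1\tau$, and intervals $B_1,B_2\subset[x+\sqrt\tau,x+2\sqrt\tau]$ of length $c_1\sqrt\tau$, such that
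\begin{equation}\label{near}
\big|g/\sqrt{tx}-F_{kl}\big|\le c_0\qquad\text{on }A_k\times B_l .
\end{equation}

Consider the slabs $((i-1)/n,i/n]\times[0,1]$ whose time interval lies in $A_1$ or $A_2$. Call a slab \emph{good} if it contains exactly one Poisson point $(T_i,y_i)$, and $y_i<a$. Slabs are good independently, with probability $a/e$. Put $M=\lceil c_2n\tau\rceil$, with $c_2>0$ small. Let $\mathcal E$ be the event that each $A_k$ carries at least $M$ good slabs and that $(t-\tau,t]\times(B_1\cup B_2)$ contains at most $c_1n\sqrt\tau/4$ points. The last count has mean at most $2c_1n\tau^{3/2}$. Chebyshev's inequality therefore gives $P(\mathcal E^c)\le C/(n\tau)$.

\smallskip
\emph{Step 2: averaging over the times $T_i$.} Let $\mathcal P$ be the $\sigma$-field generated by the points up to time $t-\tau$. Let $\mathcal H$ be generated by the later points, except that for a good slab we record only $i$ and $y_i$. Then $\mathcal E\in\mathcal H$. The process $\sigma(y)=(-1)^{N_n(t-\tau,y)}$ is $\mathcal P$-measurable, independent of $\mathcal H$, and of the type in Lemma \ref{telegraph}.

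Given $\mathcal H\vee\mathcal P$, the $T_i$ are independent and uniform on their time intervals. Moving $T_i$ changes $\theta_n$ only inside slab $i$. There,
\[
(-1)^{N_n(s,y)}=\rho_i(y)\sigma(y)\big(1-2\one_{\{s\ge T_i,\,y\ge y_i\}}\big),
\]
where the $\mathcal H$-measurable sign $\rho_i(y)$ is the parity of the number of points in $(t-\tau,(i-1)/n]\times[0,y]$. Thus $Y$ is conditionally a constant plus a sum of independent terms $Y_i(T_i)$, with
\[
\Delta_i(r,r'):=Y_i(r)-Y_i(r')=2n\tau^{-3/4}\int_{y_i}^1\Big(\int_{r'}^rg(s,y)ds\Big)\rho_i(y)\sigma(y)\,dy .
\]
Let $\varphi_i$ be the conditional characteristic function of $Y_i(T_i)$ at $\xi$. Then $1-|\varphi_i|^2$ is the mean of $1-\cos\xi\Delta_i(r,r')$ over independent uniform $r,r'$. The pairs with $|r-r'|\ge1/(2n)$ have probability $1/4$. Since $|\varphi_i|\le\exp(-(1-|\varphi_i|^2)/2)$,
\[
|\varphi_i|\le\exp\Big(-\tfrac18\operatorname{avg}(1-\cos\xi\Delta_i)\Big),
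\]
where the average is over $r-r'\ge1/(2n)$.

On $\mathcal E$, pair the first $M$ good slabs $i$ of $A_1$ with the first $M$ good slabs $i'$ of $A_2$. By Jensen's inequality, $|E[e^{i\xi Y}\mid\mathcal H\vee\mathcal P]|$ is at most the average, over these pairs and over the times in each slab, of
\begin{equation}\label{fourier}
\exp\Big(-\tfrac M8(1-\cos\xi\Delta_i)-\tfrac M8(1-\cos\xi\Delta_{i'})\Big)=\sum_{k,k'\in\mathbb Z}q_kq_{k'}\exp\big(\sqrt{-1}\,\xi(k\Delta_i+k'\Delta_{i'})\big).
\end{equation}
Here $(q_k)$ is the law of the difference of two independent Poisson variables with mean $M/16$. In particular, $\max_kq_k\le CM^{-1/2}$ and $\sum_kk^2q_k=M/8$.

\smallskip
\emph{Step 3: averaging over $\sigma$.} Condition on $\mathcal H$, and fix the pair, the times and $(k,k')\ne(0,0)$. Then $\xi(k\Delta_i+k'\Delta_{i'})=\int h\sigma$ for a deterministic $h$. As $y_i,y_{i'}<a\le x$, \eqref{near} shows that, on $B_l$,
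\[
h=\xi\tau^{-3/4}\sqrt{tx}\,\big[k\alpha\rho_i(F_{1l}+e)+k'\alpha'\rho_{i'}(F_{2l}+e')\big],
\]
where $\alpha,\alpha'\in[1,2]$ are constants and $|e|,|e'|\le c_0$. Choose $l$ by \eqref{rank}, with $\alpha_1=|k|\alpha$ and $\alpha_2=|k'|\alpha'$. Whatever the signs $\rho_i$ and $\rho_{i'}$, we then have
\[
c\lambda\le|h|\le C_1\lambda\quad\text{on }B_l,\qquad\text{where }\lambda=|\xi|\tau^{-3/4}(|k|+|k'|).
\]
Moreover, $h$ has constant sign on each cell of $B_l$ on which $\rho_i$ and $\rho_{i'}$ are constant. On $\mathcal E$ there are at least $c_1n\sqrt\tau/2$ such cells. If $C_1\lambda\le n$, Lemma \ref{telegraph} gives
\[
|Ee^{i\int h\sigma}|\le\exp\Big(-c\,\frac{\xi^2(k^2+k'^2)}{n\tau}\Big),
\]
which also holds for $k=k'=0$. By Chebyshev's inequality, the pairs $(k,k')$ with $C_1\lambda>n$ have total weight at most $C\xi^2\tau^{-3/2}M/n^2\le C\xi^2/(n\sqrt\tau)$. On $\mathcal E$, the expectation of \eqref{fourier} given $\mathcal H$ is therefore at most
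\[
\frac CM\Big(1+\frac{\sqrt{n\tau}}{|\xi|}\Big)^2+\frac{C\xi^2}{n\sqrt\tau}\le C\Big(\frac1{n\tau}+\frac1{\xi^2}+\frac{\xi^2}{n\sqrt\tau}\Big).
\]
Adding $P(\mathcal E^c)$ proves \eqref{cf}.
\end{proof}

\section{Convergence in law for the Donsker kernels}\label{donsker}

Here Hypothesis \ref{h1} follows from the central limit theorem. Theorem \ref{examples}(b) will be deduced from the next two propositions.

\begin{prop}\label{dn}
The Donsker kernels satisfy Hypothesis \ref{hn}.
\end{prop}

\begin{proof}
Orthogonality of the $Z_k$ and the Cauchy--Schwarz inequality give both $E(\int f\theta_n)^2\le\|f\|_2^2$ and condition (i). In proving \eqref{cf}, we may suppose that $n\tau$ is large and that $\xi^2\le n\sqrt\tau$. By \eqref{form}, $Y=\sum_ka_kZ_k$ with $a_k=n\tau^{-3/4}\int_{Q_k\cap D}f$. By \eqref{profile}, at least $cn^2\tau^{3/2}$ of these coefficients are of exact order $n^{-1}\tau^{-3/4}$. For them $|\xi a_k|\le C(n\tau)^{-1/2}$ is small, so $|Ee^{i\xi a_kZ}|\le\exp(-\xi^2a_k^2/4)$. Hence $|Ee^{i\xi Y}|\le e^{-c\xi^2}$.
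\end{proof}

\begin{prop}\label{dt}
The sequence $(X_n)$ is tight in $\C$ if and only if \eqref{tail} holds.
\end{prop}

\begin{proof}
We have $X_n=\sum_kZ_kc_k$, with $c_k=n\,\G\one_{Q_k}$ and $O(n^2)$ terms. By \eqref{gauss},
\begin{equation}\label{ck}
0\le c_k\le Cn^{-1/2},\qquad\sum_k(c_k(z)-c_k(z'))^2\le Cd(z,z').
\end{equation}

Assume \eqref{tail} and fix $\ep>0$. Split $Z_k$ according to whether $|Z_k|$ lies in $[0,n^{1/4}]$, in $(n^{1/4},\ep\sqrt n]$ or in $(\ep\sqrt n,\infty)$, and centre each part. For large $n$ this gives $X_n=X_n'+X_n''+X_n'''$, where $X_n'$ does not depend on $\ep$.

The summands of $X_n'(z)-X_n'(z')$ are bounded by $Cn^{1/4}\min(n^{-1/2},d^{1/2})\le Cd^{1/4}$, where $d=d(z,z')$. Their total variance is at most $Cd$. Bernstein's inequality gives $E|X_n'(z)-X_n'(z')|^m\le C_md^{m/4}$ for all $m$. So $(X_n')$ is tight by Kolmogorov's criterion.

The summands of $X_n''(z)$ are bounded by $B=C_1\ep$. Their total variance is $s^2\le CE[Z^2;|Z|>n^{1/4}]\le Cn^{-1/2}$. Bennett's inequality, in the form $P(|X_n''(z)|>\lambda)\le2(es^2/(\lambda B))^{\lambda/B}$, yields
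\[
P(|X_n''(z)|>26B)\le C_\ep n^{-13}.
\]
A net of $D$ with $d$-mesh $n^{-4}$ has $O(n^{12})$ points, and $|X_n''(z)-X_n''(z')|\le C_\ep n^{3/2}d^{1/2}$ by \eqref{gauss}. Hence $P(\|X_n''\|_\infty>27B)\to0$.

By \eqref{tail}, with probability tending to one none of the relevant $|Z_k|$ exceeds $\ep\sqrt n$. On that event, $\|X_n'''\|_\infty\le Cn\,E[|Z|;|Z|>\ep\sqrt n]\le C_\ep n^{-1/2}$. Since $\ep$ is arbitrary, $\|X_n-X_n'\|_\infty\to0$ in probability, and $(X_n)$ is tight.

Conversely, suppose that $(X_n)$ is tight. Consider the seminorm
\[
|Y|_n=\max_{1\le i\le nT}\ \sup_x\big|Y(i/n,x)-Y((i-1)/n,x)\big| .
\]
Then $|X_n|_n\to0$ in probability. Let $n$ be large, $k^1\le nT$ and $x=k^2/n\in[1/3,2/3]$. Then $c_k((k^1-1)/n,x)=0$, while $c_k(k^1/n,x)\ge cn^{-1/2}$ by \eqref{images}. Thus $|c_k|_n\ge cn^{-1/2}$ for at least $cn^2$ indices $k$. Let $(\tilde Z_k)$ be an independent copy of $(Z_k)$. L\'evy's inequality \cite[Proposition 2.3]{LT} gives, for every $\ep>0$,
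\[
P\Big(\max_k|Z_k-\tilde Z_k|\,|c_k|_n>\ep\Big)\le2P\Big(\Big|\sum_k(Z_k-\tilde Z_k)c_k\Big|_n>\ep\Big)\to0 .
\]
By independence, $n^2P(|Z-\tilde Z|>\ep\sqrt n/c)\to0$. Since $P(|Z-\tilde Z|>r)\ge\frac12P(|Z|>r+2)$, condition \eqref{tail} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
If \eqref{tail} holds, Propositions \ref{linear} and \ref{dt} give $X_n\to X$ in law in $\C$. Proposition \ref{dn} and Theorem \ref{nonlinear} then give $U_n\to U$. Conversely, if $(U_n)$ converges in law, then $\|\beta_n\|_\infty$ is tight. So $X_n=U_n-I-\G\beta_n$ is tight in $\C$, and \eqref{tail} holds.
\end{proof}

\begin{obs}\label{unb}
Take $u_0=0$ and $Z=\pm1$. Let $b_n$ be smooth and odd, with $-2n\le b_n\le0$ on $[0,\infty)$ and $b_n(1)=-2n$, and supported within $e^{-n}$ of $\pm1$. Then $b_n\to0$ in $L^p(\R)$ for every $p<\infty$. Since $|\theta_n|=n$, the comparison principle gives $|U_n|\le1$. So $U_n$ does not converge to the Gaussian solution $X$ of the equation with zero drift.
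\end{obs}

\appendix
\section{Appendix}

This appendix contains the two counterexamples. The first uses a pointwise bound by the maximal function, in the manner of Hedberg \cite{Hed}.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
The function $\varphi(r)=\Phi^{-1}(r^2)$ is increasing and $\varphi(r)/r$ is nonincreasing. So its least concave majorant $\tilde\varphi$ is at most $2\varphi$. Put $r_j=8^{j/2}$. Let $\ell_n$ interpolate $\tilde\varphi$ linearly at $0,r_0,\dots,r_n$ and be constant after $r_n$. By concavity,
\[
\ell_n(r)=\sum_{j=0}^n\gamma_j\min(1,r/r_j)\le2\varphi(r)
\]
for some $\gamma_j\ge0$ depending on $n$. Put $S_n=\sum_j\gamma_j2^{-j/2}$. Then
\[
\sum_{i=0}^n2^{-i/2}\Phi^{-1}(8^i)\le\sum_{i=0}^n2^{-i/2}\ell_n(r_i)\le CS_n ,
\]
so $S_n\to\infty$ by \eqref{series}.

Let $\mathbf z$ be uniformly distributed on an interior rectangle. For a small fixed $a>0$, the boxes $R_j=\mathbf z+[-a^24^{-j},0]\times[-a2^{-j},a2^{-j}]$ lie in $D$. Define
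\[
\vartheta_n=S_n^{-1/2}\sum_{j=0}^n\gamma_jr_j\one_{R_j}.
\]
Let $\|f\|_2=1$, and let $f^*$ be the parabolic Hardy--Littlewood maximal function of $f$, so that $Ef^*(\mathbf z)^2\le C$. Since $|R_j|\asymp r_j^{-2}$, we have $r_j|\int_{R_j}f|\le C\min(1,f^*(\mathbf z)/r_j)$. Hence $|\int f\vartheta_n|\le CS_n^{-1/2}\varphi(f^*(\mathbf z))$. As $\Phi(\varphi(r))=r^2$, it follows that
\[
\Big\|\int f\vartheta_n\Big\|_\Phi\le CS_n^{-1/2}\to0 .
\]
On the other hand, $\G\one_{R_j}(\mathbf z)\ge c4^{-j}$, so $\G\vartheta_n(\mathbf z)\ge cS_n^{1/2}\to\infty$.

Let $\theta_n$ be the sum of $\vartheta_n$ and the Donsker kernel with standard Gaussian $Z$. Then Hypothesis \ref{h1} holds. The required bound holds too, because Gaussian variables have finite $\Phi$-norm. By Proposition \ref{dt}, $\|X_n\|_\infty\to\infty$ in probability. Since a bound on $\|U_n\|_\infty$ gives a bound on $X_n=U_n-I-\G\beta_n$, also $\|U_n\|_\infty\to\infty$ in probability.
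\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
One of the sets $\{b<b^*\}$ and $\{b>b_*\}$ has positive measure. We treat the first case; for the second, replace suprema by infima. The idea is to flatten an approximate solution at levels where $b$ is close to $b^*$.

The drift $b^*$ satisfies Hypothesis \ref{hb}. Let $\eta_n$ be the Donsker kernels with $Z=\pm1$, and let $V_n=I+\G(\eta_n+\beta_n)$ be the solution with drift $b^*$ given by Lemma \ref{exist}. For each $n$ it takes finitely many values in $\C$. By Theorem \ref{examples}(b), $V_n$ converges in law to the solution $V$ of \eqref{she} with drift $b^*$. By \eqref{occ1} and the tightness of $\|V_n\|_\infty$, we have $\|\beta_n-b^*(V_n)\|_2\to0$ in probability.

Fix $n\ge2$ and an interior rectangle $R$ with $|D\setminus R|\le1/n$. For small $r$, partition $R$ into rectangles $Q$ with sides of order $r^2$ and $r$. Below, $C_n$ denotes deterministic constants independent of $r$. Choose smooth cutoffs $0\le\chi_Q\le1$, supported inside $Q$ and equal to $1$ on a proportion $1-1/n$ of $Q$, with $|\partial_x\chi_Q|\le C_n/r$ and $|\LL\chi_Q|\le C_n/r^2$. In the $r$-neighbourhood of $V_n(Q)$, choose a point $a_Q$ at which $b$ is within $r$ of its supremum over that neighbourhood. On $Q$ we have $|a_Q-V_n|\le C_nr$ and $|\partial_xV_n|+|\LL V_n|\le C_n$. Therefore $w_Q=\chi_Q(a_Q-V_n)$ satisfies
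\[
|w_Q|\le C_nr,\qquad|\LL w_Q|\le C_n/r .
\]
Let $\ep_Q$ be independent variables, independent of $\eta_n$, equal to $1$ with probability $1-1/n$ and to $1-n$ otherwise. They are centred. Put $w_n=\sum_Q\ep_Qw_Q$, so that $w_n=\G\LL w_n$. Hoeffding's inequality, applied conditionally on $\eta_n$, gives
\[
\Big\|\int f\LL w_n\Big\|_{L^m(\Omega)}\le C_mC_n\Big(\sum_Q\|f\one_Q\|_2^2\,r^3r^{-2}\Big)^{1/2}\le C_mC_nr^{1/2}\|f\|_2 .
\]
Wherever $\ep_Q=\chi_Q=1$, we have $b(V_n+w_n)=b(a_Q)$. For $Q$ containing a fixed point $z$, this value tends to $b^*(V_n(z))$ as $r\to0$. We can thus choose $r=r_n$ so small that $\|w_n\|_\infty\le1/n$, that $C_nr^{1/2}\le1/n$, and that $e_n=\beta_n-b(V_n+w_n)$ satisfies $\|e_n\|_2\to0$ in probability. Define
\[
(\theta_n,U_n)=\begin{cases}(\eta_n+\LL w_n+e_n,\ V_n+w_n)&\text{if }\|e_n\|_2\le1,\\ (-b(I),\ I)&\text{otherwise.}\end{cases}
\]
In both cases $U_n=I+\G(\theta_n+b(U_n))$, so $U_n$ is a mild solution. The moment bounds hold for $\theta_n$, because they hold for each of its parts. Also $\int f(\theta_n-\eta_n)\to0$ in probability for each $f\in L^2(D)$, which gives Hypothesis \ref{h1}. Finally, $U_n\to V$ in law.

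It remains to see that $U$ and $V$ have different laws. Let $e(x)=\sin\pi x$ and
\[
M_b(u)=\int_0^1(u(T,x)-u_0(x))e(x)\,dx+\int_D\big(\pi^2u-b(u)\big)e .
\]
Both $M_b(U)$ and $M_{b^*}(V)$ are centred Gaussian variables. If $U$ and $V$ had the same law, the nonnegative variable $M_b(U)-M_{b^*}(U)=\int_D(b^*-b)(U)\,e$ would have mean zero, and so would vanish almost surely. However, $I+X$ has nondegenerate Gaussian marginals in the interior of $D$. For large $N$, it therefore has positive probability of satisfying both $\|u\|_\infty<N$ and $\int_D(b^*-b)(u)\,e>0$. By Proposition \ref{pbp}, the same is true of the solution with drift $b\one_{[-N,N]}$, and on that event this solution equals $U$. This is a contradiction.
\end{proof}

\end{document}
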